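\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper, hmargin=3.0cm, tmargin=3.2cm, bmargin=3.2cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}

\title[Bounded Chern numbers]{Chern numbers that are bounded by the underlying smooth manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

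\begin{abstract}
Kotschick asked which Chern numbers of a smooth complex projective variety are determined up to finite ambiguity by the underlying smooth manifold. We answer this question for linear combinations of Chern numbers in every even dimension: the only ones are the combinations of Pontrjagin numbers and of the Euler characteristics $\chi(\Omega^p)$. This was known up to dimension four. In odd dimension $n$, we show that besides the $\chi(\Omega^p)$ only $(n-1)/2$ explicit numbers can contribute.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of results}

Let $\Omega=\bigoplus_n \Omega_n$ be the complex cobordism ring with rational coefficients, graded by complex dimension. A linear form $c:\Omega_n\to\bQ$ is the same as a rational linear combination of Chern numbers. We call $c$ \emph{bounded} if, for each closed smooth manifold $M$, it takes only finitely many values on the smooth complex projective varieties that are diffeomorphic to $M$. The bounded forms make up a vector space $\cB_n$.

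There are two evident sources of bounded forms. Pontrjagin numbers are determined by $M$ up to sign. The numbers
\[
\chi^p(X)=\sum_q (-1)^q h^{p,q}(X),
\]
which are the coefficients of the genus $\chi_y$, are bounded in terms of the Betti numbers. Our main result says that in even dimensions there is nothing else. We write $p(n)$ for the number of partitions of $n$.

\begin{mainthm}\label{mainA}
Let $n$ be even. A linear combination of Chern numbers of $n$-dimensional smooth projective varieties is bounded if and only if it is a linear combination of the $\chi^p$ and of Pontrjagin numbers. In particular, $\dim \cB_n= n/2+p(n/2)$.
\end{mainthm}

In odd dimensions, a short list of numbers escapes our method. Put $s_k=k!\,\ch_k$, let $\cL$ be the total Hirzebruch class and define
\[
\lambda_k(X):=\int_X s_k(TX)\,\cL(TX).
\]

\begin{mainthm}\label{mainB}
Let $n$ be odd. Then $\cB_n$ is contained in the span of the $\chi^p$ and of $\lambda_3,\lambda_5,\ldots,\lambda_n$. In particular, $(n+1)/2\leq \dim \cB_n\leq n$.
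\end{mainthm}

We do not decide whether the $\lambda_k$ are bounded, so the odd-dimensional case is not settled here. For $n=3$, this is the question whether $c_1^3$ is bounded; see \cite{CT} for partial results.

Both theorems follow from a construction.

\begin{mainthm}\label{mainC}
There are classes $\beta_j\in\Omega_j$ for $j\geq 3$, with $s_j[\beta_j]\neq 0$ and $\chi_y(\beta_j)=0$, and smooth projective varieties $Z_k$ of dimension $k$ for all odd $k$, with $s_k[Z_k]\neq 0$, such that the following holds. For all $j$ and $k$, there are an integer $N>0$ and simply connected smooth projective varieties $Y_0,Y_1,Y_2,\ldots$ which are diffeomorphic as oriented manifolds and satisfy
\[
[Y_m]=[Y_0]+mN\,\beta_j\,[Z_k]\in\Omega_{j+k}.
\]
\end{mainthm}

Hence Theorems \ref{mainA} and \ref{mainB} stay true if boundedness is only required on simply connected manifolds.

The problem goes back to Hirzebruch, who asked in 1954 which combinations of Chern numbers are topological invariants of projective varieties \cite[Problem 31]{Hir}. Kotschick proved that the oriented diffeomorphism invariants are spanned by the Euler number and the Pontrjagin numbers, and that only the combinations of the $\chi^p$ are bounded in terms of Betti numbers \cite{Kot2}. The question of finite ambiguity was raised in \cite{Kot1}. It is not answered by these results, because it calls for infinitely many algebraic structures on one manifold.

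The closest earlier work is that of Schreieder and Tasin \cite{ST}. They decided which \emph{monomials} in the Chern classes are bounded when $n\geq 4$. For linear combinations, they proved
\begin{equation}\label{STbound}
\dim\cB_n\leq p(n)-p(n-1)+\lfloor (n+1)/2\rfloor \qquad (n\geq 4).
\end{equation}
This determines $\cB_4$, and they left the problem open for all other $n\geq 3$. Our theorems improve \eqref{STbound} for every $n\geq 6$. For $n=20$ and $n=21$, for example, they replace the bounds $147$ and $176$ by $52$ and $21$. The examples of \cite{ST} are built on Dolgachev surfaces, and what grows in them is the first Chern class of the surface. They correspond to the case $k=1$ of Theorem \ref{mainC}. The cases $k\geq 3$ are new.

Our strategy is the one by which Ebert \cite{Eb} found all relations among the generalized Morita-Miller-Mumford classes (MMM-classes). Products reduce the problem to the components of the Chern character, and these are detected on explicit families. The class $\beta_j$ is an MMM-class of degree $2$. It comes from Ebert's device of taking a projective bundle over $B\times\bP^1$ and viewing it as a bundle over $B$. The varieties $Z_k$ are found by a second induction that is governed by the Chern character. The use of ideals in $\Omega$ and of projective bundles as generators is due to \cite{Kot2} and \cite{ST}.

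Section \ref{outline} reduces Theorem \ref{mainC} to three statements, which are proved in sections \ref{bundles}, \ref{induction} and \ref{fibration}. Theorems \ref{mainA} and \ref{mainB} are deduced in section \ref{deduction}. The appendix lists the standard results that we use.

\subsection{Notations and conventions}

A \emph{variety} is a connected smooth complex projective variety. Cohomology is rational unless other coefficients are displayed, and we often omit pullbacks from the notation. We write $s_l(X)$ for the class $s_l(TX)$ and $s_n[X]$ for its integral if $n=\dim X$. The Gysin homomorphism of a map $f$ is $f_!$. A finite surjective morphism is \emph{Galois} if it is the quotient by a finite group; it may be ramified.

\section{Outline of the proof}\label{outline}

By Milnor's theorem, classes $\alpha_j\in\Omega_j$, $j\geq 1$, are polynomial generators of $\Omega$ if and only if $s_j[\alpha_j]\neq 0$ for all $j$; see \cite{Stong}. So Theorem \ref{mainC} provides variation in the direction of a product of two generators. We obtain the two factors separately.

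The first factor comes from projective bundles. For $j\geq 3$ and a line bundle $L$ on a variety $B$, put
\[
V_j(L):=\bP(L\oplus\cO_{\bP^1}(1)\oplus\cO^{j-3})\to B\times\bP^1 .
\]
This is a fibre bundle over $B$ with fibres of dimension $j-1$.

\begin{prop}\label{variation}
There is a class $\beta_j\in\Omega_j$ with $s_j[\beta_j]=-(j+1)$ and $\chi_y(\beta_j)=0$ that has the following property. Let $X\to\bP^1$ be a surjective morphism of varieties, with general fibre $Z$ of class $b\in H^2(X)$. Let $e\in H^2(X)$ satisfy $eb=0$, and let $L_t$, $t\in\bZ$, be line bundles with $c_1(L_t)=e+tb$. Then
\[
[V_j(L_t)]=[V_j(L_0)]+t\,\beta_j\,[Z].
\]
\end{prop}

We therefore look for a diffeomorphism of $X$ that adds a multiple of $b$ to $e$. The model is the blow-up $S$ of $\bP^1\times\bP^1$ in one point. Let $a,b\in H^2(S)$ be the fibre classes of the two projections and let $e$ be the exceptional class. Then $a^2=b^2=ae=be=0$ and $e^2=-ab$. The formulas
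\begin{equation}\label{defD}
Da=e,\qquad De=b,\qquad Db=0
\end{equation}
define a nilpotent derivation $D$ of $H^*(S)$. The isometry $\exp(2D)$ is integral, and every isometry of $H^2(S;\bZ)$ is induced by a diffeomorphism, by a theorem of Wall \cite{Wall}. This diffeomorphism sends $e$ to $e+2b$.

The same works for a product $S\times F$. But then the fibre is $\bP^1\times F$, which is decomposable in $\Omega$. The idea is to replace $\bP^1\times F$ by a ramified covering that is indecomposable, but which looks like a product as far as Pontrjagin classes are concerned.

\begin{defn}
Let $F$ be a rational variety. A \emph{covering} of $\bP^1\times F$ is a variety $Z$ with a Galois morphism $Z\to\bP^1\times F$. It is \emph{balanced} if $s_l(Z)$ is pulled back from $H^*(F)$ for every even $l$.
\end{defn}

\begin{thm}\label{coverings}
For each odd $k\geq 3$, there are a rational variety $F$ of dimension $k-1$ and a balanced covering $Z$ of $\bP^1\times F$ with $s_k[Z]\neq 0$.
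\end{thm}

The covering has much more cohomology than $\bP^1\times F$. We make the excess harmless by letting the Galois group act as the monodromy of a fibration.

\begin{thm}\label{diffeo}
Let $Z$ be a balanced covering of $\bP^1\times F$, with $\dim F\geq 1$. Then there is a simply connected variety $X$ with a morphism to $\bP^1$, whose general fibre is a connected finite \'etale cover of $Z$, such that the following holds. If $b$ is the class of that fibre, there are a divisor class $e$ with $eb=0$, an integer $N>0$ and an orientation-preserving diffeomorphism $g$ of $X$ with
\[
g^*b=b,\qquad g^*e=e+Nb .
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{mainC}]
For $k=1$, take $X=S$, $Z_1=\bP^1$ and $N=2$. For odd $k\geq 3$, apply Theorem \ref{diffeo} to the covering of Theorem \ref{coverings} and let $Z_k$ be the general fibre. The number $s_k$ is multiplicative in \'etale covers, so $s_k[Z_k]\neq 0$.

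Let $L_t$ be the line bundle of the divisor $e+tb$ and put $Y_m:=V_j(L_{mN})$. This is a simply connected variety. As $H^2(X;\bZ)$ is torsion-free, $(g^m)^*L_0$ and $L_{mN}$ are isomorphic as smooth complex line bundles. Thus $g^m\times\mathrm{id}_{\bP^1}$ is covered by an orientation-preserving diffeomorphism $Y_m\to Y_0$. Proposition \ref{variation} gives the cobordism class of $Y_m$.
\end{proof}

\section{Computations for projective bundles}\label{bundles}

\begin{proof}[Proof of Proposition \ref{variation}]
Let $\cK$ be the multiplicative characteristic class with coefficients in $\Omega$ whose genus is the identity, so that $\int_X\cK(TX)=[X]$; see \cite{HBJ}. The bundle $f:V_j(L)\to B$ is associated with $L$. Hence its total MMM-class is given by a universal series
\[
f_!\,\cK(T_v)=\sum_{i\geq 0}\kappa_i\,c_1(L)^i,\qquad \kappa_i\in\Omega_{j-1+i},
\]
where $T_v$ is the vertical tangent bundle. It follows that
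\begin{equation}\label{totalspace}
[V_j(L)]=\sum_{i\geq0}\kappa_i\int_B\cK(TB)\,c_1(L)^i .
\end{equation}
Put $\beta_j:=\kappa_1$. In the situation of the proposition, $eb=b^2=0$, so $(e+tb)^i=e^i$ for $i\neq 1$. The normal bundle of $Z$ is trivial, so $\int_X\cK(TX)\,b=[Z]$. The asserted formula now follows from \eqref{totalspace}.

For $B=\bP^1$, equation \eqref{totalspace} gives
\[
\beta_j=[W]-[V_j(\cO)],\qquad W:=V_j(\cO(1)).
\]
Both varieties are $\bP^{j-2}$-bundles over $\bP^1\times\bP^1$. They have the same Hodge numbers, whence $\chi_y(\beta_j)=0$. The second one is a product, so $s_j[\beta_j]=s_j[W]$.

This number is known (compare \cite{SU}), and the computation is short. Let $u,u'$ be the two generators of $H^2(\bP^1\times\bP^1)$ and let $\xi$ be the first Chern class of the dual tautological bundle on $W$. The Chern roots of the stable relative tangent bundle are $\xi+u$, $\xi+u'$ and $j-3$ copies of $\xi$. The Gysin image of $\xi^{j-2+i}$ in $\bP^1\times\bP^1$ is the component of degree $2i$ of $(1-u)(1-u')$. Therefore
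\[
s_j[W]=\int_W \big((j-1)\xi^j+j(u+u')\xi^{j-1}\big)=(j-1)-2j=-(j+1).\qedhere
\]
\end{proof}

\section{The induction on the Chern character}\label{induction}

We now prove Theorem \ref{coverings}. Let $Z$ be a covering of $\bP^1\times F$ with group $\Gamma$, and let $a$ be the class of a point of $\bP^1$. The characteristic classes of $Z$ lie in $H^*(Z)^\Gamma=H^*(\bP^1\times F)$. So we can write
\begin{equation}\label{defv}
s_{m+1}(Z)=r_{m+1}+a\,v_m,\qquad r_{m+1}\in H^{2m+2}(F),\quad v_m\in H^{2m}(F).
\end{equation}
In other words, $v_m=v_m(Z)$ is the Gysin image of $s_{m+1}(Z)$ along $\bP^1$. We only keep track of $v_m$ for $m\geq 1$. The covering is balanced if and only if $v_m=0$ for all odd $m$. If $d=\dim F$, then $s_{d+1}[Z]\neq 0$ if and only if $v_d\neq 0$.

A \emph{fibre class} on $F$ is the pullback of the class of a point under a morphism $F\to\bP^1$. We let $R(F)\subset H^*(F)$ be the subalgebra generated by the fibre classes.

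\subsection*{Three operations on coverings}

In each of the next three lemmas, $Z$ is a covering of $\bP^1\times F$, and the assertion is that there is another covering $Z'$ of $\bP^1\times F$ with the stated classes.

\begin{lem}\label{scaling}
For each integer $N>0$, one can achieve $v_m(Z')=Nv_m(Z)$ for all $m\geq 1$.
\end{lem}

\begin{proof}
Choose $\nu:\bP^1\to\bP^1$ of degree $N$ whose critical values are regular values of $Z\to\bP^1$. Let $Z'$ be a component of the base change of $Z$ along $\nu$. In $K$-theory, $TZ'-TZ$ is pulled back from a curve, so it does not contribute to $s_l$ for $l\geq 2$. Finally, $\nu^*a=Na$.
\end{proof}

Let $L$ be a line bundle on $F$. We say that two sections $\varphi,\varphi'$ of $L$ form a \emph{good pencil} for $Z$ if their common zero scheme in $Z$ is empty or smooth of codimension $2$. Its \emph{class} is $c_1(L)$. Put $\gamma_m:=(m+1)(1-2^{-m-1})>0$.

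\begin{lem}\label{pencil}
Given a good pencil of class $w$, one can achieve $v_m(Z')=v_m(Z)-\gamma_m w^m$ for all $m\geq 1$.
\end{lem}

\begin{proof}
First we extract square roots, as in \cite{BG}. Write $L=L_1\otimes L_2^{-1}$ with $L_1,L_2$ very ample. Each of $L_1$, $L_2$, $\cO_{\bP^1}(1)$ defines a morphism from $Z$ to a projective space. We successively take fibre products with general translates of the Galois morphisms that square the coordinates of these spaces, and pass to a component. By Proposition \ref{kleiman}, we get a covering for which the pencil is still good. The tangent bundle changes by terms whose Chern character comes from $F$ or from $\bP^1$, so the $v_m$ do not change. Thus we may assume that $\cO_{\bP^1}(1)\otimes L$ is a square on $Z$.

Let $\mu,\mu'$ be general linear forms on $\bP^1$ and let $\Delta\subset Z$ be the divisor of $\mu\varphi+\mu'\varphi'$. Away from $\varphi=\varphi'=0$, it is smooth by Bertini's theorem. Along that locus it is smooth because $d\varphi$, $d\varphi'$ are independent and $\mu$, $\mu'$ have no common zero. It is also $\Gamma$-invariant. Let $Z'$ be the Galois closure over $\bP^1\times F$ of a double cover of $Z$ branched along $\Delta$. By Proposition \ref{double}, $Z'$ is a covering and
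\[
s_{m+1}(Z')=s_{m+1}(Z)-(1-2^{-m-1})(a+w)^{m+1}.
\]
Since $a^2=0$, this proves the claim.
\end{proof}

The class of a pencil is effective, so Lemma \ref{pencil} moves $v_1$ in one direction only. For the other direction, we use a variant of the surfaces of positive signature of Kodaira \cite{Kod} and Atiyah \cite{At}.

\begin{lem}\label{kodaira}
There is a rational number $\gamma>0$ such that, for each fibre class $x$, one can achieve $v_1(Z')=v_1(Z)+\gamma x$ and $v_m(Z')=v_m(Z)$ for $m\geq 2$.
\end{lem}

\begin{proof}
Let $C\to\bP^1$ be a hyperelliptic curve of genus $2$. The preimage of the diagonal of $\bP^1\times\bP^1$ in $C\times C$ consists of the graphs of the identity and of the hyperelliptic involution. They meet transversally, and each has self-intersection $-2$. Let $C_1\to C$ be the \'etale cover with group $H_1(C;\bZ/2)$, which is Galois over $\bP^1$. Let $\Delta_\pm\subset C_1\times C_1$ be the preimages of the two graphs.

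The map $C_1\to C$ is zero on mod $2$ cohomology in positive degrees. So the classes of $\Delta_\pm$ vanish mod $2$, and the bundles $\cO(\Delta_\pm)$ are squares by the Kummer sequence. The fibre product $T_1$ of double covers branched along $\Delta_+$ and $\Delta_-$ is smooth, and Proposition \ref{double}(1) gives
\[
s_2[T_1]=-3(\Delta_+^2+\Delta_-^2)>0 .
\]
By Proposition \ref{double}(2), the Galois closure $T\to\bP^1\times\bP^1$ is \'etale over $T_1$. Hence $s_2(T)$ is the pullback of $\gamma$ times the class of a point, with $\gamma>0$.

The projection to $\bP^1$ and the morphism defining $x$ give a morphism $Z\to\bP^1\times\bP^1$. Let $Z'$ be a component of the fibre product with a general translate of $T$. By Proposition \ref{kleiman}, it is a covering with $s_2(Z')=s_2(Z)+\gamma ax$ and $s_l(Z')=s_l(Z)$ for $l\geq 3$.
\end{proof}

\subsection*{Pencils of negative degree}

Let $x_1,\ldots,x_m$ be fibre classes and put $H=x_1+\cdots+x_m$. This is the pullback of the class of $\cO(1,\ldots,1)$ under a morphism $F\to(\bP^1)^m$, so
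\begin{equation}\label{powerH}
H^m=m!\,x_1\cdots x_m,\qquad H^{m+1}=0 .
\end{equation}
Two general sections of $\cO(1,\ldots,1)$ give a good pencil of class $H$. For $m\geq 3$, we also need a pencil whose $m$th power has the opposite sign. Our construction is modelled on the Atiyah flop.

\begin{lem}\label{negative}
Let $Z$ and $H$ be as above, with $m\geq 3$. There are a birational morphism of varieties $F'\to F$, a covering $Z'$ of $\bP^1\times F'$ with $v_l(Z')=v_l(Z)$ for all $l\geq1$, and a good pencil for $Z'$ whose class $w$ lies in $R(F')$ and satisfies
\[
w^m=\Big(1-\binom m2\Big)H^m,\qquad w^{m+1}=0 .
\]
\end{lem}

\begin{proof}
Let $\Sigma$ be the blow-up of $\bP^2$ in four points in general position, the first of which is $(0:0:1)$. Let $\tau$ be the hyperplane class and $E_1,\ldots,E_4$ the exceptional classes. The classes $\tau-E_i$ and $2\tau-\sum E_i$ are fibre classes, and they span $H^2(\Sigma)$. The homogeneous coordinates of $\bP^2$ pull back to $\sigma z_0$, $\sigma z_1$, $z_2$. Here $\sigma$ is an equation of $E_1$, the sections $z_0,z_1$ generate $\cO(\tau-E_1)$, and $z_2$ has no zero on $E_1$.

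Choose general sections $f_0,f_1,f_2,f_0',f_1',f_2'$ of $\cO(1,\ldots,1)$, and define $M\subset(\bP^1)^m\times\Sigma$ by
\begin{equation}\label{eqM}
\sigma(f_0z_0+f_1z_1)+f_2z_2=0,\qquad \sigma(f'_0z_0+f'_1z_1)+f'_2z_2=0 .
\end{equation}
Let $F'\subset F\times\Sigma$ and $Z'\subset Z\times\Sigma$ be the preimages of $M$. The equations are general members of a linear system of class $H+\tau$ without base points. So $M$, $F'$ and $Z'$ are smooth of codimension $2$.

The fibres of their projections to $(\bP^1)^m$, $F$ and $Z$ are preimages in $\Sigma$ of nonempty linear subspaces of $\bP^2$. Thus all fibres are connected and the general one is a point. Hence $M$, $F'$ and $Z'$ are connected and the projections are birational. Being a base change, $Z'\to\bP^1\times F'$ is Galois. Moreover, $TZ'-TZ=T\Sigma-2\,\cO(H+\tau)$ comes from $F'$, so the $v_l$ are unchanged.

On $M$, the expressions $f_2/\sigma$ and $-(f_0z_0+f_1z_1)/z_2$ agree where both are defined. They glue to a regular section $\varphi$ of a line bundle of class
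\[
w:=H-E_1 ,
\]
and this class lies in $R(F')$ when pulled back to $F'$. The second equation in \eqref{eqM} gives $\varphi'$ in the same way. The common zero scheme of $\varphi$ and $\varphi'$ in $Z'$ is the subscheme of $Z\times\Sigma$ defined by
\[
f_2=f_2'=f_0z_0+f_1z_1=f_0'z_0+f_1'z_1=0 .
\]
These are four independent general members of linear systems without base points. So the subscheme is empty or smooth of codimension $4$, and the pencil is good.

As $M$ is connected of dimension $m$, we have $w^{m+1}=0$, and the formula for $w^m$ can be checked by integrating over $M$. With $\tau^2=1$, $\tau E_1=0$ and $E_1^2=-1$, we find $\int_M H^m=m!$ and
\[
\int_M w^m=\int_{(\bP^1)^m\times\Sigma}(H+\tau)^2(H-E_1)^m=\Big(1-\binom m2\Big)m!.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{coverings}]
Let $d=k-1$, an even number. Start with $F=(\bP^1)^d$ and the trivial covering, and apply Lemma \ref{pencil} to a general pencil in $\cO(1,\ldots,1)$. The result satisfies $v_d\neq0$ and $v_l\in R(F)$ for all $l\geq1$. Keeping these two properties, we make $v_m$ vanish for $m=d-1,d-3,\ldots,1$, in this order.

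Assume that $v_l=0$ for all odd $l>m$. By \eqref{powerH}, we can write
\[
v_m=\sum_i t_iH_i^m,\qquad t_i\in\bQ,
\]
where each $H_i$ is a sum of $m$ fibre classes. For each $i$, two moves are available.
\begin{itemize}
\item Lemma \ref{pencil} with $w=H_i$ lowers $t_i$ by $\gamma_m$.
\item If $m\geq 3$, then Lemma \ref{negative} followed by Lemma \ref{pencil} raises $t_i$ by $\gamma_m(\binom m2-1)$. Here we replace $F$ by $F'$ and pull back all classes. If $m=1$, then Lemma \ref{kodaira} raises $t_i$ by $\gamma$.
\end{itemize}
Neither move affects $v_l$ for $l>m$, and both keep all $v_l$ in $R(F)$ and keep $F$ rational. The two step sizes are positive rational numbers that depend only on $m$. By Lemma \ref{scaling}, we may assume that every $t_i$ is an integer multiple of both. Then finitely many moves make all $t_i$ zero.

After the step $m=1$, the covering is balanced and $v_d\neq 0$.
\end{proof}

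\section{The isotrivial fibration}\label{fibration}

This section contains the proof of Theorem \ref{diffeo}. Twisting by a finite group as below goes back to the Godeaux-Serre construction, and the treatment of fundamental groups follows Armstrong \cite{Arm}.

\subsection*{A simply connected total space}

\begin{lem}\label{isotrivial}
Let $Z$ be a covering of $\bP^1\times F$. After replacing $Z$ by a covering that is \'etale over it, with group $\Gamma$, there is a Galois morphism of curves $C\to\bP^1$ with group $\Gamma$ such that the resolutions of $(Z\times C)/\Gamma$ are simply connected.
\end{lem}

\begin{proof}
Let $U$ be the universal cover of $Z$ and $K=\pi_1(Z)$. Let $G$ be the group of all lifts to $U$ of elements of the Galois group. It is finitely generated, and $U/G=\bP^1\times F$. The elements of $G$ that have a fixed point generate a normal subgroup $G_0$, and $G/G_0$ acts freely on $U/G_0$. As $\bP^1\times F$ is simply connected, $G=G_0$. Choose generators $g_1,\ldots,g_r$ of $G$ with fixed points $u_1,\ldots,u_r\in U$. By appending inverses, we arrange $g_1\cdots g_r=1$.

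Let $P$ be the complement of $r$ points in $\bP^1$, with universal cover $\widetilde P$. Let $\pi=\pi_1(P)$, with standard generators $\delta_i$, and define $\rho:\pi\to G$ by $\rho(\delta_i)=g_i$. For a subgroup $K'\subset K$ that is normal and of finite index in $G$, the group $K'\rtimes_\rho\pi$ acts freely on $U\times\widetilde P$ by
\[
(h,\delta)(u,p)=(h\rho(\delta)u,\delta p).
\]
Call the quotient $X^\circ(K')$. It is the part over $P$ of $(U/K'\times C)/(G/K')$, where $C\to\bP^1$ is the cover with group $G/K'$ that $\rho$ defines. Let $X(K')$ be a projective resolution of this quotient that contains $X^\circ(K')$.

Consider the surjection $K\rtimes\pi=\pi_1(X^\circ(K))\to\pi_1(X(K))$. The point $u_i$ defines a holomorphic section over a punctured disc around the $i$th point, whose boundary represents $(1,\delta_i)$. The section extends to the whole disc in the singular quotient, and hence in $X(K)$ by properness. So the kernel contains $\pi$ and has the form $K'\rtimes\pi$.

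Since the kernel is normal and $\rho$ is onto, $K'$ is normal in $G$ and contains $[G,K]$. Thus $K/K'$ is a quotient of the coinvariants $H_1(Z;\bZ)_G$. These are finite, because $H_1(\bP^1\times F)=0$. The universal cover of $X(K)$ is therefore a variety, and it contains $X^\circ(K')$ as a Zariski open subset. The fundamental group is a birational invariant of varieties, so $X(K')$ is simply connected. Replace $Z$ by $U/K'$.
\end{proof}

From now on, $Z$ is balanced and as in Lemma \ref{isotrivial}; passing to an \'etale cover preserves balancedness. Let $X'$ be a resolution of $(Z\times C)/\Gamma$. It maps to
\[
Z/\Gamma\times C/\Gamma=(\bP^1\times F)\times\bP^1 .
\]
Choose a general point of $\bP^1\times\bP^1$ and let $S$ be the blow-up in this point. We use the notation of section \ref{outline}, where $b$ belongs to the factor $C/\Gamma$. Let $\Phi\subset X'$ be the fibre over the point, which may be disconnected. Put
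\[
X:=X'\times_{\bP^1\times\bP^1}S .
\]
This is the blow-up of $X'$ along $\Phi$, so it is a simply connected variety. It comes with a surjective, generically finite morphism $q:X\to S\times F$. The general fibre of $X\to C/\Gamma$ is an embedding $i:Z\to X$ with class $b$. The exceptional divisor is an embedding $\iota:\Phi\times\bP^1\to X$ with class $e$.

\subsection*{The cohomology ring}

Let $A:=q^*H^*(S\times F)$, which we identify with $H^*(S)\otimes H^*(F)$, and let $A^\perp:=\ker q_!$. By the projection formula,
\[
H^*(X)=A\oplus A^\perp
\]
as $A$-modules.

\begin{lem}\label{annihilate}
We have $bA^\perp=eA^\perp=0$.
\end{lem}

\begin{proof}
It suffices to show that $bH^*(X)$ and $eH^*(X)$ are contained in $A$.

The monodromy of $X\to C/\Gamma$ acts on $H^*(Z)$ through all of $\Gamma$. So
\begin{equation}\label{invariants}
i^*H^*(X)=H^*(Z)^\Gamma=i^*A .
\end{equation}
By Poincar\'e duality, $i_!y$ then depends only on the average of $y\in H^*(Z)$ over $\Gamma$. This average is $i^*\alpha$ for some $\alpha\in A$, and $i_!i^*\alpha=b\alpha$. Hence
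\[
bH^*(X)\subset i_!H^*(Z)\subset A .
\]

By the blow-up formula, $H^*(X)$ is spanned by classes $x$ from $X'$ and classes $\iota_!(y\times1)$ with $y\in H^*(\Phi)$. The restriction of $x$ to a general fibre $Z\subset X'$ is $\Gamma$-invariant, and $\Phi$ is a fibre of $Z\to\bP^1$. So $x|_\Phi$ is the pullback of some $r\in H^*(F)$, and $ex=er\in A$.

The product $e\cdot\iota_!(y\times1)$ is minus the Gysin image of $y$ under the inclusion of $\Phi\times\{\mathrm{pt}\}$. This is a fibre of $X\to S$, which is a fibre bundle near the exceptional curve. So it is isotopic to a nearby fibre, and that one lies in a general fibre of $X\to C/\Gamma$. Thus the product belongs to $i_!H^*(Z)\subset A$.
\end{proof}

We extend the derivation $D$ of \eqref{defD} to $H^*(X)$ by letting it act as $D\otimes 1$ on $A$ and as zero on $A^\perp$. Clearly $D^3=0$.

\begin{prop}\label{derivation}
The map $D$ is a derivation of $H^*(X)$ and annihilates the Pontrjagin classes of $X$.
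\end{prop}

\begin{proof}
The Leibniz rule holds on $A$. Let $\alpha\in A$ and $x\in A^\perp$. Then $D(\alpha x)=0$, and $(D\alpha)x=0$ by Lemma \ref{annihilate}, since $D\alpha\in eA+bA$. Now let $x,x'\in A^\perp$ and let $\alpha$ be the component of $xx'$ in $A$. By Lemma \ref{annihilate}, $b\alpha=e\alpha=0$. The common annihilator of $b$ and $e$ in $H^*(S)$ is spanned by $b$ and $ab$, and $D$ kills both. So $D(xx')=0$, as required.

The Pontrjagin classes are polynomials in the classes $s_l(X)$ with $l\geq2$ even. For such $l$, write
\[
s_l(X)=r_0+ar_1+br_2+er_3+ab\,r_4+x,\qquad r_0,\ldots,r_4\in H^*(F),\quad x\in A^\perp .
\]
Then $Ds_l(X)=er_1+br_3$, and Lemma \ref{annihilate} gives
\begin{equation}\label{products}
b\,s_l(X)=br_0+ab\,r_1,\qquad e\,s_l(X)=er_0-ab\,r_3 .
\end{equation}
Because $Z$ is balanced and has trivial normal bundle, $i^*s_l(X)=s_l(Z)$ is the pullback of a class $r\in H^*(F)$. Hence $b\,s_l(X)=br$. In $K$-theory, $\iota^*TX=T\Phi+\cO(2)+\cO(-1)$. So $\iota^*s_l(X)=s_l(\Phi)=s_l(Z)|_\Phi$ is the pullback of $r$ as well, and $e\,s_l(X)=er$. Comparison with \eqref{products} shows that $r_1=r_3=0$.
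\end{proof}

\begin{proof}[Proof of Theorem \ref{diffeo}]
By Proposition \ref{derivation}, $\exp(D)$ is a unipotent automorphism of the algebra $H^*(X)$ that fixes the Pontrjagin classes. The variety $X$ is simply connected and has dimension $\dim F+2\geq3$. By Theorem \ref{sullivan}, there is a diffeomorphism $g$ with $g^*=\exp(ND)$ for some $N>0$. It preserves the orientation, since $g^*$ is unipotent. Finally, \eqref{defD} gives $g^*b=b$ and $g^*e=e+Nb$.
\end{proof}

\section{From the examples to the classification}\label{deduction}

By Milnor's theorem,
\[
\Omega=\bQ[\bP^1,\bP^2,\beta_3,\beta_4,\ldots].
\]
Let $I$ be the ideal generated by $\bP^1,\beta_3,\beta_5,\ldots$, that is, by all elements of odd degree. Let $J$ be the ideal generated by all the $\beta_j$.

The generators of even degree map to polynomial generators of the rational oriented cobordism ring, and those of odd degree map to zero. So the annihilator of $I_n$ is the space of Pontrjagin numbers. The annihilator of $J_n$ is the span of the $\chi^p$. Indeed, $\chi_y$ vanishes on $J$, and it sends the monomials of degree $n$ in $\bP^1$ and $\bP^2$ to the polynomials $(1-y)^{n-2i}(1-y+y^2)^i$. These are independent, since they vanish to different orders at $y=1$.

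\begin{lem}\label{idealproduct}
Every bounded form $c:\Omega_n\to\bQ$ vanishes on $(IJ)_n$.
\end{lem}

\begin{proof}
The $Z_k$ can serve as the polynomial generators of odd degree, so they generate $I$. Hence $(IJ)_n$ is spanned by classes $\beta_j[Z_k][T]$, with $T$ a product of projective spaces. Take $Y_m$ from Theorem \ref{mainC}. The varieties $Y_m\times T$ are simply connected and pairwise diffeomorphic, and
\[
c(Y_m\times T)=c(Y_0\times T)+mN\,c(\beta_j[Z_k][T]).
\]
The left-hand side takes finitely many values, so $c(\beta_j[Z_k][T])=0$.
\end{proof}

A monomial in our generators lies in $I\cap J$ if it has a factor of odd degree and a factor $\beta_j$. It lies in $IJ$ if these can be chosen to be two separate factors. Therefore $(I\cap J)/IJ$ has the basis
\begin{equation}\label{exceptions}
\beta_k\,(\bP^2)^i,\qquad k\geq3\text{ odd},\quad i\geq0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{mainA}]
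The classes \eqref{exceptions} have odd degree, so $(IJ)_n=I_n\cap J_n$ for even $n$. The annihilator of this space is spanned by the Pontrjagin numbers and the $\chi^p$. It contains $\cB_n$ by Lemma \ref{idealproduct}, and the converse inclusion was noted in the introduction. In degree $n$, there are $p(n/2)$ monomials outside $I$ and $n/2+1$ monomials outside $J$. Only $(\bP^2)^{n/2}$ is outside both, which gives the dimension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainB}]
The class $s_k$ is additive and $\cL$ is multiplicative, so
\[
\lambda_k(X\times X')=\lambda_k(X)\sign(X')+\sign(X)\lambda_k(X').
\]
The signature vanishes on $I$ and on $J$. Thus $\lambda_k$ vanishes on $IJ$.

For odd $n$, we have $I_n=\Omega_n$. So the classes \eqref{exceptions} of degree $n$ are a basis of $J_n/(IJ)_n$. The number $\lambda_l(\beta_k(\bP^2)^i)=\lambda_l(\beta_k)$ is zero for $l>k$ and equals $-(k+1)$ for $l=k$. Hence $\lambda_3,\lambda_5,\ldots,\lambda_n$ form a basis of the dual of $J_n/(IJ)_n$. By Lemma \ref{idealproduct}, a bounded form differs from a combination of them by a form that vanishes on $J_n$, that is, by a combination of the $\chi^p$. The $\chi^p$ span a space of dimension $(n+1)/2$.
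\end{proof}

\appendix

\section{Coverings and diffeomorphisms}

The first statement is Kleiman's transversality theorem \cite{Kl}, together with its immediate consequences.

\begin{prop}\label{kleiman}
Let $P$ be a product of projective spaces, and let $Z\to P$ and $T\to P$ be morphisms of varieties. After composing the second one with a general element of the identity component of $\operatorname{Aut}(P)$, the following holds.
\begin{enumerate}
\item The fibre product $Z\times_PT$ is smooth, with tangent bundle $TZ+TT-TP$ in $K$-theory. The preimage of a given smooth subscheme of $Z$ is empty or smooth of the same codimension.
\item If $T\to P$ is Galois and $Z\to P$ factors through a Galois morphism $Z\to Y$, then each component of $Z\times_PT$ is Galois over $Y$.
\end{enumerate}
\end{prop}

\begin{prop}\label{double}
Let $Z_1\to Z$ be a finite surjective morphism of varieties.
\begin{enumerate}
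\item If it is a double cover branched along a smooth divisor $\Delta$, then
\[
s_l(Z_1)=s_l(Z)-(1-2^{-l})\Delta^l .
\]
\item Let $Z\to Y$ be Galois, and let $\Delta\subset Z$ be an invariant reduced divisor. Assume that $Z_1\to Z$ has ramification index $2$ along all prime divisors over $\Delta$ and is unramified along all others. Then the Galois closure of $Z_1$ over $Y$ is \'etale over $Z_1$.
\end{enumerate}
\end{prop}

\begin{proof}
In (1), $Z_1$ is a divisor with normal bundle $\cO(\Delta)$ in the total space of a square root of $\cO(\Delta)$, and the formula follows. In (2), every conjugate of the field $\bC(Z_1)$ over $\bC(Y)$ is an extension of $\bC(Z)$ with the same ramification indices. By Abhyankar's lemma, the compositum is unramified over $Z_1$ in codimension one. Now apply purity of the branch locus.
\end{proof}

The last statement is a consequence of Sullivan's work \cite[Theorems 10.3 and 13.3]{Sul}. We recall how it is obtained.

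\begin{thm}\label{sullivan}
Let $X$ be a simply connected compact K\"ahler manifold of complex dimension at least $3$. Let $u$ be a unipotent automorphism of the graded algebra $H^*(X;\bQ)$ that fixes the Pontrjagin classes. Then a positive power of $u$ is induced by a diffeomorphism.
\end{thm}

\begin{proof}
The homotopy classes of self-equivalences of the rationalization of $X$ form a linear algebraic group over $\bQ$. The self-equivalences of $X$ map onto an arithmetic subgroup of it \cite[Theorem 10.3]{Sul}. Since $X$ is formal \cite{DGMS}, the algebraic group surjects onto $\operatorname{Aut}H^*(X;\bQ)$. Surjections carry arithmetic subgroups to arithmetic subgroups \cite{Bor}, and an arithmetic subgroup contains a positive power of each unipotent rational element. So a positive power of $u$ is induced by a homotopy equivalence $h$.

All powers of $h$ preserve the rational Pontrjagin classes. Their normal invariants are therefore torsion elements of the finitely generated group $[X,G/O]$. By the surgery exact sequence, the powers of $h$ represent only finitely many elements of the smooth structure set of $X$. If $h^i$ and $h^j$ represent the same element, with $i>j$, then $h^{i-j}$ is homotopic to a diffeomorphism.
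\end{proof}

\end{document}
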